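\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\setlist{nosep}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Complete multipartite subgraphs of balanced multipartite graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_rn$ be the minimum degree threshold for $K_r$ in $r$-partite graphs with $n$ vertices in each part. We prove that, for all $r\ge3$ and $m\ge s\ge1$, minimum degree $c_rn+Cn^{1-1/s}$ forces the complete $r$-partite graph $K_{s,m,\dots,m}$, where $C=C(r,s,m)$. The order of the error term is optimal whenever $m>(s-1)!$. This extends theorems of Di Braccio and Illingworth ($m=s$, $r=3$) and of Tang and Zhao ($m=s$, $r$ even). We also show that, for odd $r\ge5$, the least number of copies of $K_r$ under minimum degree $c_rn+t$ has order $t^2n^{r-2}$.
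\end{abstract}

\section{Introduction}

In 1975, Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES} studied the minimum degree that forces $K_r$ in a graph $G_r(n)$, by which we mean any $r$-partite graph with $n$ vertices in each part. After contributions of Graver (see~\cite{BES}), Jin~\cite{Jin} and Haxell~\cite{Hax}, the threshold was found by Szab\'o and Tardos~\cite{ST} and Haxell and Szab\'o~\cite{HS}. Put
\[
c_r=r-1-\frac{k}{2k-1},\qquad\text{where } k=\lfloor r/2\rfloor,
\]
so that $c_3=1$. Every $G=G_r(n)$ with $\delta(G)>c_rn$ contains $K_r$, and this is sharp. The next question, in the spirit of the Erd\H{o}s--Stone theorem, is the following.

\begin{problem}\label{prob}
Let $F$ be a complete $r$-partite graph. By how much must the minimum degree of $G_r(n)$ exceed $c_rn$ to force a copy of $F$?
\end{problem}

Write $K_r(s;m)$ for the complete $r$-partite graph with one part of size $s$ and $r-1$ parts of size $m$, and put $K_r(s)=K_r(s;s)$. The case $F=K_3(s)$ was raised in~\cite{BES}. Bhalkikar and Zhao~\cite{BZ} showed that an excess of $O(n^{1-1/(3s^2)})$ is enough, and Chen, He, Lo, Luo, Ma and Zhao~\cite{CHLLMZ} reduced this to $O(n^{1-1/(s(s+1))})$. The strongest earlier results are due to Di Braccio and Illingworth for $r=3$ and to Tang and Zhao for even $r$.

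\begin{theorem}[\cite{DI,TZ}]\label{known}
Let $s\ge2$, and let $r=3$ or $r$ be even. There is $C$ such that, for large $n$, every $G=G_r(n)$ with $\delta(G)\ge c_rn+Cn^{1-1/s}$ contains $K_r(s)$.
\end{theorem}

Di Braccio and Illingworth asked about complete tripartite graphs with unequal parts (see the discussion of \cite[Problem~6.1]{DI}) and about $K_r(s)$ for all $r\ge4$ \cite[Problem~6.3]{DI}; see also~\cite{DLZ}. Our main result covers both questions. It shows that the bound is governed by the smallest part of $F$ alone.

\begin{theorem}\label{main}
For all $r\ge3$ and $m\ge s\ge1$ there is $C$ such that every $G=G_r(n)$ with
\[
\delta(G)\ge c_rn+Cn^{1-1/s}
\]
contains $K_r(s;m)$.
\end{theorem}

For example, the condition $\delta(G)\ge n+Cn^{1/2}$, which gives the octahedron $K_3(2)$ in $G_3(n)$, already gives $K_{2,m,m}$, and a constant excess gives $K_{1,m,m}$. The order $n^{1-1/s}$ is optimal for every $r$ when $m>(s-1)!$, and hence for all $m\ge s$ when $s\le3$. It is optimal in all cases if the K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{s,s}$ has the right order, as is widely conjectured.

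For $r\ge4$ we deduce Theorem~\ref{main} from the following strengthening of the Haxell--Szab\'o theorem. It fails for $r=3$, where $\delta(G)=n+1$ is possible with only four triangles~\cite{BES}.

\begin{theorem}\label{book}
For every $r\ge4$ there is $\beta>0$ such that, for large $n$, every $G=G_r(n)$ with $\delta(G)>c_rn$ has an edge lying in at least $\beta n^{r-2}$ copies of $K_r$.
\end{theorem}

Erd\H{o}s asked how many copies of $K_r$ must appear above the threshold (see~\cite{TZ}). Under minimum degree $c_rn+t$, the answer has order $t^3$ for $r=3$ (see~\cite{BES}, and~\cite{FX} for the constant) and order $tn^{r-1}$ for even $r$~\cite{TZ}. Theorem~\ref{book} gives the order in the remaining cases.

\begin{corollary}\label{count}
Let $r\ge5$ be odd, $n$ be large and $1\le t\le(r-1-c_r)n$. The least number of copies of $K_r$ in a graph $G=G_r(n)$ with $\delta(G)\ge c_rn+t$ is $\Theta(t^2n^{r-2})$.
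\end{corollary}

\subsection{Notation}
The parts of $G=G_r(n)$ are $V_1,\dots,V_r$. We put $V=V(G)$ and $V_P=\bigcup_{i\in P}V_i$ for $P\subseteq[r]$. The symbols $N(x)$, $d(x,Y)=|N(x)\cap Y|$ and $e(X,Y)$ refer to $G$. The graph $H$ consists of the non-edges of $G$ between distinct parts. For a vertex $y$ and a nonempty subset $D$ of a part, let
\[
f_D(y)=|N_H(y)\cap D|/|D|.
\]
We write $x_+=\max\{x,0\}$, and $a\ll b$ means that $a$ is small enough in terms of $b$.

A pair $(A,B)$ is \emph{$\eps$-regular} if its density in $G$ changes by at most $\eps$ on passing to subsets of sizes at least $\eps|A|$ and $\eps|B|$. We use Szemer\'edi's regularity lemma, in the version that refines a given partition, and the counting lemma (see~\cite{KS}). The latter says that if $\eps\ll\mu,1/\ell$ and $D_1,\dots,D_\ell$ are pairwise $\eps$-regular with density at least $\mu$, then any subsets $D_i'\subseteq D_i$ with $|D_i'|\ge\mu|D_i|/8$ span at least $c(\mu,\ell)\prod|D_i|$ transversal cliques, where $c(\mu,\ell)>0$.

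\subsection{Organization of paper}
Section~\ref{sec3} treats tripartite graphs. Section~\ref{secr} contains the proof of Theorem~\ref{book}, from which we derive the rest of Theorem~\ref{main} and the lower bound in Corollary~\ref{count}. The matching constructions are in Section~\ref{seccon}.

\section{Proof of Theorem~\ref{main} for $r=3$}\label{sec3}

We start with three lemmas that are used for all $r$. The first is the theorem of K\H{o}v\'ari, S\'os and Tur\'an.

\begin{lemma}[\cite{KST}]\label{kst}
Let $m\ge s\ge1$. A $K_{s,m}$-free bipartite graph with sides $X,Y$ has at most $(m-1)^{1/s}|X||Y|^{1-1/s}+(s-1)|Y|$ edges. In particular, if $|X|\ge n^{1-1/s}$ and $|Y|\le n$, then it has at most $2m|X|n^{1-1/s}$ edges.
\end{lemma}

The second is a standard averaging argument; compare \cite[Section~3]{DI}.

\begin{lemma}\label{heavy}
For $r\ge3$, $m\ge s$ and $\beta>0$ there is $C_0$ with the following property. Let $G=G_r(n)$ be $K_r(s;m)$-free, and let $X,Y,Z_1,\dots,Z_{r-2}$ lie in distinct parts, with $|X|\ge n^{1-1/s}$ and all $|Z_i|\ge C_0$. Then at most $C_0|X|n^{1-1/s}$ edges between $X$ and $Y$ extend to a $K_r$ by at least $\beta\prod|Z_i|$ elements of $\prod Z_i$.
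\end{lemma}

\begin{proof}
Choose $m$ independent random vertices from each $Z_i$, and put $\beta'=\beta^{m^{r-2}}$. Consider one of the edges in question. By Jensen's inequality, applied in each coordinate, all $m^{r-2}$ transversals of the sample extend this edge with probability at least $\beta'$. A repetition in the sample has probability at most $rm^2/C_0\le\beta'/2$. So some sample without repetition works for a proportion $\beta'/2$ of these edges. They form a $K_{s,m}$-free graph, and Lemma~\ref{kst} applies.
\end{proof}

Let $D_1,\dots,D_\ell$ be pairwise $\eps$-regular with density at least $\mu$, where $\eps\ll\mu\ll1/\ell$. A \emph{trimming} is a choice of subsets $\wt D_i\subseteq D_i$ with $|\wt D_i|\ge(1-\mu)|D_i|$ such that every vertex of $\wt D_i$ has at least $\mu|\wt D_j|/2$ neighbors in $\wt D_j$ for all $j\ne i$. One is obtained by deleting from each $D_i$ the at most $\ell\eps|D_i|$ vertices that have fewer than $(\mu-\eps)|D_j|$ neighbors in some other $D_j$.

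\begin{lemma}\label{trim}
Given a trimming, let $y$ lie in a part containing no $D_i$, and suppose that $\sum_i f_{\wt D_i}(y)<1$. Then for some $i$ the set $N(y)\cap\wt D_i$ is nonempty, and at least half of its vertices have at least $\mu|\wt D_j|/4$ common neighbors with $y$ in $\wt D_j$ for every $j\ne i$.
\end{lemma}

\begin{proof}
Choose $i$ with $f_{\wt D_i}(y)$ largest. If $f_{\wt D_i}(y)\ge1-\mu/4$, then $f_{\wt D_j}(y)<\mu/4$ for $j\neq i$, and every vertex of $N(y)\cap\wt D_i$ works. Otherwise $d(y,\wt D_i)\ge\mu|D_i|/8$, and $d(y,\wt D_j)>|\wt D_j|/2$ for $j\ne i$. By regularity, all but $\ell\eps|D_i|$ vertices of $D_i$ are adjacent to a proportion at least $\mu/2$ of each $N(y)\cap\wt D_j$.
\end{proof}

We now outline the proof for $r=3$. Indices of parts are taken modulo $3$, and $d^+(v)=d(v,V_{i+1})$ for $v\in V_i$. As in~\cite{BES,CHLLMZ,DI}, the function $d^+$ serves as a potential. It decreases across every dense pair, so we consider a dense pair on which it is as small as possible and try to find the next one. The attempt can fail only in a configuration with two sparse sides and one nearly complete side. The following lemma finds $K_3(s;m)$ there. Its proof is a density increment argument (a method also used in~\cite{DI}) and is given in Section~\ref{subsparse}.

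\begin{lemma}\label{sparse}
For $m\ge s\ge1$ there are $\alpha\in(0,1)$ and $K$ with the following property. Let $0<\theta\le1$ and $q>0$, and consider a tripartite graph with parts $U,Y,Z$ in which $(U,Y)$ has density $p$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item every $y\in Y$ has at least $q|Z|$ neighbors in $Z$;
\item every $x\in U$ has at most $\alpha^{1+1/\theta}q|Z|$ non-neighbors in $Z$;
\item $|U|p^{s+s\theta}\ge K$, $|Z|q^s\ge K$ and, if $s\ge2$, also $|Y|qp^s\ge K$.
\end{enumerate}
Then the graph contains $K_3(s;m)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{main} for $r=3$}]
Take $\alpha$ and $K$ from Lemma~\ref{sparse}, and put
\[
\gamma=\alpha^2/64,\qquad \sigma=\gamma/(4m),\qquad c=(\sigma/2)^m\gamma/16 .
\]
Let $C$ be large in terms of these constants and let $t=Cn^{1-1/s}$. Suppose that $G=G_3(n)$ is $K_3(s;m)$-free with $\delta(G)\ge n+t$. Then
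\begin{equation}\label{back}
\text{every $v\in V_i$ has at most $d^+(v)-t$ non-neighbors in $V_{i-1}$.}
\end{equation}
In particular $C\le t\le d^+(v)\le n$ for all $v$.

\begin{claim}\label{descent}
If $A\subseteq V_i$ and $B\subseteq V_{i+1}$ have size at least $ct$ and $(A,B)$ has density at least $\sigma$, then $\min_{x\in B}d^+(x)<\max_{x\in A}d^+(x)$.
\end{claim}

\begin{proofclaim}
By averaging we may assume that $|A|=|B|$. Let $\eps\ll\mu\ll\sigma$. The regularity lemma gives an $\eps$-regular pair of density at least $\mu$ inside $(A,B)$. Trim it to obtain $(\wt A,\wt B)$. Both sets have size at least $c't$, where $c'>0$ does not depend on $C$.

For $y\in V_{i+2}$ let $g(y)=1-f_{\wt A}(y)-f_{\wt B}(y)$. Call an edge between $V_{i+2}$ and one of $\wt A,\wt B$ \emph{heavy} if its ends have a proportion at least $\mu/4$ of the other set as common neighbors. If $g(y)>0$, then by Lemma~\ref{trim} there is $D\in\{\wt A,\wt B\}$ to which $y$ sends at least $d(y,D)/2\ge g(y)|D|/2$ heavy edges. Applying Lemma~\ref{heavy} with $X=\wt A$ and with $X=\wt B$ gives $\sum_yg(y)_+\le4C_0n^{1-1/s}<t$. On the other hand, by~\eqref{back},
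\[
\sum_{y\in V_{i+2}}g(y)\ge\frac1{|\wt B|}\sum_{x\in\wt B}d^+(x)-\frac1{|\wt A|}\sum_{x\in\wt A}d^+(x)+t .
\]
The claim follows.
\end{proofclaim}

For an integer $L$, an \emph{$L$-pair} consists of nonempty sets $A\subseteq V_i$ and $B\subseteq V_{i+1}$, for some $i$, such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $|A|\ge cL$, and $d^+(x)\le L$ for all $x\in A$;
\item $|B|\ge L/4$, and $d(x,A)\ge\sigma|A|$ for all $x\in B$.
\end{enumerate}
An $n$-pair exists. Indeed, $e(V_i,V_{i+1})\ge n^2/2$ for some $i$, so at least $n/4$ vertices of $V_{i+1}$ have at least $n/4$ neighbors in $V_i$. Fix an $L$-pair $(A,B)$ with $L$ minimal, so that $t\le L\le n$. By Claim~\ref{descent}, fewer than $L/8$ vertices of $B$ satisfy $d^+(x)\ge L$. Hence $B_0=\{x\in B:d^+(x)<L\}$ has size at least $L/8$.

\begin{claim}\label{confine}
If $B'\subseteq B$ and $|B'|\ge\gamma L/16$, then there are $U\subseteq B'$ and $Y\subseteq V_{i+2}$ with $|U|\ge cL$, $|Y|\le mL$ and $e(U,V_{i+2}\setminus Y)\le t|U|/4$.
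\end{claim}

\begin{proofclaim}
Since $\sigma|A|\ge2m$, a vertex of $B'$ is adjacent to all of a random $m$-subset of $A$ with probability at least $(\sigma/2)^m$. So some $m$ vertices of $A$ have a common neighborhood $U$ in $B'$ of size at least $cL$. Let $Y$ consist of the vertices of $V_{i+2}$ that miss at least one of these $m$ vertices. Then $|Y|\le mL$ by~\eqref{back}. The graph between $U$ and $V_{i+2}\setminus Y$ is $K_{s,m}$-free, so Lemma~\ref{kst} gives the last inequality.
\end{proofclaim}

\noindent\textbf{Case 1.} \emph{At least $L/16$ vertices of $B_0$ satisfy $d^+(x)>\gamma L$.}

There are $\ell\ge\gamma L$ and a set $B'\subseteq B_0$ of size at least $\gamma L/16$ on which $\ell<d^+\le2\ell$. Take $U$ and $Y$ from Claim~\ref{confine}. As $d^+\ge t$, we have $e(U,Y)\ge3\ell|U|/4$. So the set $B^*=\{y\in Y:d(y,U)\ge\sigma|U|\}$ has size at least $3\ell/4-\sigma mL\ge\ell/2$. Thus $(U,B^*)$ is an $L'$-pair with $L'=\max_{x\in U}d^+(x)<L$, a contradiction.

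\medskip
\noindent\textbf{Case 2.} \emph{The set $B_1=\{x\in B_0:d^+(x)\le\gamma L\}$ has size at least $L/16$.}

Let $Y_0=\{y\in V_{i+2}:d^+(y)\le L/64\}$ and $A'=\{x\in B_1:d^+(x)\le4|Y_0|\}$. If $|A'|\ge L/32$, then by~\eqref{back} every vertex of $Y_0$ is adjacent to at least half of $A'$. Then $(A',Y_0)$ is an $L'$-pair with $L'=\max_{x\in A'}d^+(x)<L$, which is impossible. Hence $|B_1\setminus A'|\ge L/32$.

Put $\rho=t/L$. Every $x\in B_1$ satisfies
\begin{equation}\label{theta}
d^+(x)/L\le\gamma^{1/\theta}\qquad\text{and}\qquad (d^+(x)/L)^{1+\theta}\ge\gamma^2\rho
\end{equation}
for one of two fixed values $\theta\in(0,1]$. If $d^+(x)/L\ge\gamma\sqrt\rho$, take $\theta=1$. Otherwise $\rho\le d^+(x)/L<\gamma\sqrt\rho$, so $\rho<\gamma^2$, and we define $\theta$ by $\rho^\theta=\gamma^2$.

Choose $B'\subseteq B_1\setminus A'$ of size at least $L/64$ on which the same $\theta$ works. Take $U$ and $Y$ from Claim~\ref{confine}, and remove $Y_0$ from $Y$. With $\phi=\min_{x\in U}d^+(x)\ge t$, we have
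\[
e(U,Y)\ge\sum_{x\in U}\bigl(d^+(x)-|Y_0|-t/4\bigr)\ge\phi|U|/2 .
\]
So the density $p$ of $(U,Y)$ satisfies $p|Y|\ge\phi/2$ and $p\ge\phi/(2mL)$.

We apply Lemma~\ref{sparse} with $Z=V_i$ and $q=L/(64n)$. Condition (i) holds because $Y\cap Y_0=\emptyset$. Condition (ii) follows from \eqref{back} and \eqref{theta}, since $64\gamma^{1/\theta}\le\alpha^{2/\theta}\le\alpha^{1+1/\theta}$. For (iii), with implicit constants depending only on $s$ and $m$,
\[
|U|p^{s+s\theta}=\Omega\Bigl(\frac{t^s}{L^{s-1}}\Bigr),\qquad
|Z|q^s=\Omega\Bigl(\frac{L^s}{n^{s-1}}\Bigr),\qquad
|Y|qp^s=\Omega\Bigl(\frac{t^s}{nL^{s-2}}\Bigr).
\]
As $t\le L\le n$, the first two quantities are $\Omega(C^s)$, and so is the third when $s\ge2$. Hence $G$ contains $K_3(s;m)$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{sparse}}\label{subsparse}

\begin{proof}[\textbf{Proof of Lemma~\ref{sparse}}]
Let $\alpha=2^{-s-2}m^{-2}$ and $M=4m^2$, and let $K$ be large. After increasing $q$ and deleting edges, we may assume that every $y\in Y$ has exactly $q|Z|$ neighbors in $Z$. For nonempty $U'\subseteq U$ and $Y'\subseteq Y$, define
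\[
\kappa(U',Y')=\sum_{x\in U'}\Bigl(\frac{d(x,Y')}{|Y'|}\Bigr)^s,\qquad
\pi(U',Y')=\kappa(U',Y')\frac{|Y'|}{|U'|}\le|Y| .
\]
By convexity, $\kappa(U,Y)\ge|U|p^s$ and $\pi(U,Y)\ge|Y|p^s$. Among the pairs with $\pi\ge|Y|p^s$, fix $(U',Y')$ maximizing $\kappa\pi^\theta$. From now on $\kappa$ and $\pi$ denote its two values. Comparison with $(U,Y)$ gives $\kappa\ge|U|p^{s+s\theta}\ge K$.

For $z\in Z$ let $U_z=U'\setminus N(z)$ and $Y_z=Y'\cap N(z)$. Put $E=\sum_z|Y_z|=q|Z||Y'|$. Set $\kappa_z=\kappa(U_z,Y_z)$ if both sets are nonempty, and $\kappa_z=0$ otherwise. If $\pi(U_z,Y_z)>\alpha^{-1/\theta}\pi$, then $\kappa_z\le\alpha\kappa$ by maximality. If not, then $|Y_z|\kappa_z\le\alpha^{-1/\theta}\pi|U_z|$. Summing over $z$ and using (ii), we get
\begin{equation}\label{missed}
\sum_z|Y_z|\kappa_z\le\alpha\kappa E+\alpha^{-1/\theta}\pi\cdot\alpha^{1+1/\theta}q|Z||U'|=2\alpha\kappa E .
\end{equation}

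Let $b_z=|Y_z|+q|Y'|$, so that $\sum_zb_z=2E$. Give $z$ the weight $\omega_z=b_z^{1-s}$, which is at most $\omega^*=(q|Y'|)^{1-s}$. For a tuple $S\in(Y')^s$, let $U(S)$ and $Z(S)$ be its common neighborhoods in $U'$ and $Z$. Consider all triples $(S,x,z)$ with $x\in U(S)$ and $z\in Z(S)$, and give such a triple the weight $\omega_z$. Write $a_{xz}=d(x,Y_z)$, and note that $\sum_za_{xz}=q|Z|d(x,Y')$. By Jensen's inequality, the total weight is
\[
W=\sum_{x\in U'}\sum_zb_z\Bigl(\frac{a_{xz}}{b_z}\Bigr)^s\ge\sum_{x\in U'}2E\Bigl(\frac{d(x,Y')}{2|Y'|}\Bigr)^s=2^{1-s}\kappa E .
\]
By~\eqref{missed}, the triples in which $xz$ is a non-edge have weight $\sum_z\omega_z|Y_z|^s\kappa_z\le2^s\alpha W$.

We discard three kinds of tuples $S$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Tuples with $|U(S)|<M$. Their triples have weight at most $M\sum_z\omega_z|Y_z|^s\le ME\le2^sMW/K$.
\item Tuples with $\sum_{z\in Z(S)}\omega_z<M\omega^*$. Their triples have weight at most
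\[
M\omega^*\sum_S|U(S)|=M\omega^*\kappa|Y'|^s=\frac{M\kappa E}{|Z|q^s}\le\frac{2^sMW}{K}.
\]
\item Tuples with a repeated entry, which exist only if $s\ge2$. By H\"older's inequality and $\kappa\le|U'|$, their triples have weight at most
\[
s^2\sum_{x,z}\Bigl(\frac{a_{xz}}{b_z}\Bigr)^{s-1}\le\frac{s^2}{q|Y'|}W^{1-1/s}(2E|U'|)^{1/s}\le\frac{s^2}{q|Y'|}\cdot\frac{2W|U'|}{\kappa}=\frac{2s^2W}{q\pi}\le\frac{2s^2W}{K}.
\]
\end{enumerate}
Weight at least $W/2$ remains. So for some remaining $S$, the triples with $xz$ a non-edge carry a proportion at most $2^{s+1}\alpha=1/(2m^2)$ of the weight of its triples.

Independently choose $m$ vertices of $U(S)$ uniformly and $m$ vertices of $Z(S)$ with probabilities proportional to $\omega_z$. A non-edge between the two samples has probability at most $1/2$, and a repetition has probability at most $m^2/M=1/4$. Some outcome avoids both, and together with $S$ it forms a copy of $K_3(s;m)$.
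\end{proof}

\section{Proofs of Theorem~\ref{book} and its consequences}\label{secr}

We first derive the consequences.

\begin{proof}[\textbf{Proof of Theorem~\ref{main} for $r\ge4$ and of the lower bound in Corollary~\ref{count}}]
Let $\delta(G)\ge c_rn+t$ with $t>0$, so that $\Delta(H)\le\frac{k}{2k-1}n-t$ and $t\le n$. We may assume that $n$ is large, since $n\ge t\ge C$ in Theorem~\ref{main}. Call an edge \emph{heavy} if it lies in at least $\beta(n/2)^{r-2}$ copies of $K_r$.

We claim that at least $t/4$ vertices each lie in at least $t/4$ heavy edges. Suppose that only $q<t/4$ vertices do. Delete $q$ vertices from each part, including all of these, and then delete all heavy edges. The complement of the remaining graph has maximum degree less than $\frac{k}{2k-1}n-\frac{3t}4<\frac{k}{2k-1}(n-q)$. By Theorem~\ref{book} the remaining graph has a heavy edge, a contradiction.

Thus $G$ has at least $t^2/32$ heavy edges and hence $\Omega(t^2n^{r-2})$ copies of $K_r$. Moreover, there are $i\ne j$ and at least $t/(4r^2)$ vertices of $V_i$ that each send at least $t/(4r)$ heavy edges to $V_j$. If $t=Cn^{1-1/s}$ with $C$ large, Lemma~\ref{heavy} shows that $G$ contains $K_r(s;m)$.
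\end{proof}

It is enough to prove Theorem~\ref{book} for odd $r$. Indeed, if $r$ is even, add a new part joined to all old vertices, and find an edge in $\beta n^{r-1}$ copies of $K_{r+1}$. If this edge is old, we are done. Otherwise its old end lies in $\beta n^{r-1}$ copies of $K_r$ in $G$, and some edge of $G$ at that vertex works.

Here is the idea for $r=2k+1$. We work with the clusters of a regular partition. We move through a sequence of sets of parts, each almost dominated in $H$ by a few clusters, and keep track of how much of the degree of these clusters is spent elsewhere. A potential built from this quantity decreases at every step. Regularity gives this only up to a small linear error, which is too much, so the main work is to make the relevant inequalities exact.

The dominating sets come from Haxell's method~\cite{Hax}, in the form developed in~\cite{HS}. Let $\Gamma$ be a graph whose vertices are partitioned into independent classes $W_i$, and put $W_P=\bigcup_{i\in P}W_i$. An \emph{independent transversal} (IT) of $P$ is an independent set consisting of one vertex from each $W_i$ with $i\in P$.

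Following~\cite{HS}, an \emph{induced matching configuration} (IMC) on $P$ is a set $M\subseteq W_P$ of $2|P|-2$ vertices inducing a perfect matching that becomes a spanning tree on $P$ when the classes are contracted. For $l\in P$, let $M^l$ contain the end of each matching edge that is farther from $l$ in this tree. Then $M^l$ is an IT of $P\setminus\{l\}$. We include a proof of the version of Haxell's lemma that we need.

\begin{lemma}[\cite{Hax,HS}]\label{hax}
Suppose that $J$ has no IT but $J\setminus\{l\}$ has one. Then there are $P\subseteq J$ with $l\in P$ and $M\subseteq W_P$ such that every vertex of $W_P$ has a neighbor in $M$, the set $M$ contains an IT of $P\setminus\{l\}$, and either $M$ is an IMC on $P$ or $|M|\le2|P|-3$.
\end{lemma}

\begin{proof}
Consider an IT $T$ of $J\setminus\{l\}$ and a sequence $x_1,\dots,x_a$ with $a\ge0$. Put $Y_i=N_\Gamma(x_i)\cap T$ and $M_i=\bigcup_{j\le i}(\{x_j\}\cup Y_j)$. Let $P_i$ consist of $l$ and the indices of the classes meeting $Y_1\cup\dots\cup Y_i$. We require that $Y_i\ne\emptyset$, that $x_i\in W_{P_{i-1}}$, and that $x_i$ has no neighbor in $M_{i-1}$. The sets $Y_i$ are then disjoint. Make the choice so that $(|Y_1|,\dots,|Y_a|,\infty)$ is lexicographically least, and let $M=M_a$ and $P=P_a$. Only the first assertion needs checking.

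Suppose that $x\in W_P$ has no neighbor in $M$. If $x$ has a neighbor in $T$, append it to the sequence. Otherwise $x\notin W_l$, and we let $x$ replace the vertex of $T$ in its class, which lies in some $Y_i$. Discard $x_{i+1},\dots,x_a$. If $Y_i$ has become empty, repeat this replacement with $x=x_i$. In every case we end with a lexicographically smaller choice, a contradiction.
\end{proof}

When no $l$ is specified, we apply Lemma~\ref{hax} to a minimal subset of $J$ without an IT.

For the rest of this section, $r=2k+1$ with $k\ge2$,
\[
1/n\ll\beta\ll1/N\ll\eps\ll\mu\ll\eta\ll\lambda\ll1/r,
\]
and $G$ is a counterexample to Theorem~\ref{book}. Implicit constants depend only on $r$. The \emph{measure} of a vertex set $Y$ is $\|Y\|=(2k-1)|Y|/n$. Thus each part has measure $2k-1$, and
\[
\Delta:=\max_x\|N_H(x)\|<k .
\]

The regularity lemma gives disjoint \emph{clusters} of equal size at least $n/N$, each inside a part, that cover all but $\eps n$ vertices. We may assume that the clusters with which a given cluster is not $\eps$-regular contain at most $\eps n$ vertices in total. (Use a smaller regularity parameter and discard the clusters lying in many irregular pairs.) By partitioning according to degrees beforehand, we may also assume that two vertices of one cluster have the same degree into each part, up to $\mu n$.

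Two clusters in distinct parts \emph{conflict} unless they form an $\eps$-regular pair of density at least $\mu$. From now on, ITs and IMCs refer to the graph of conflicts. For a cluster or family of clusters $X$, let $R(X)$ be the union of the clusters that conflict with a member of $X$. We say that $X$ \emph{dominates} $V_P$ if $R(X)$ contains every cluster in $V_P$.

For a nonempty subset $D$ of a part, let
\[
h(D,Y)=\frac1{|D|}\sum_{x\in D}\|N_H(x)\cap Y\|=\frac{2k-1}{n}\sum_{y\in Y}f_D(y).
\]
We extend $f$ and $h$ additively to families of sets, treating vertices as singletons. Always $h(D,V)\le\Delta$, and trimming changes $h(D,Y)$ by $O(\mu)$. If $D$ is a cluster and $Y$ is a union of clusters or of parts, then
\begin{equation}\label{Rh}
\|R(D)\cap Y\|\le h(D,Y)+O(\mu)\le k+O(\mu).
\end{equation}

A \emph{seed} is a pair $(S,T)$ in which $S$ is a clique of $G$ with $|S|\le2$ and $T$ is a family of clusters without conflicts, subject to two conditions. The members of $S\cup T$ lie in distinct parts, and at least $\mu|D|/8$ vertices of each $D\in T$ are adjacent to all of $S$. By the counting lemma, a seed meeting every part would give an edge in $\beta n^{r-2}$ copies of $K_r$. So there is no such seed.

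Let $J$ index the parts missed by a seed $(S,T)$, and let $Z$ be the union of the clusters in $V_J$ that cannot be added to $T$. It follows that
\begin{equation}\label{seed}
\text{the clusters in $V_J\setminus Z$ contain no IT of $J$,}\qquad
\Bigl\|Z\setminus\bigcup_{x\in S}N_H(x)\Bigr\|\le h(T,V_J)+O(\mu).
\end{equation}

We say that a vertex $y\notin V_J$ \emph{$\xi$-blocks} $J$ if there is a union of clusters $Z\subseteq V_J$ with $\|Z\setminus N_H(y)\|\le\xi$ such that the clusters in $V_J\setminus Z$ contain no IT of $J$. The proof of the next lemma is postponed to Section~\ref{subblock}.

\begin{lemma}\label{block}
No vertex $\eta$-blocks a set of at most $k$ parts.
\end{lemma}

Its consequence below has no error term.

\begin{lemma}\label{exact}
Let $|J|\le k$ and $l\notin J$. Let $T$ be an IT of $[r]\setminus(J\cup\{l\})$ with $h(T,V_J)\le\eta/2$, and let $\wt T$ be a trimming of $T$. Then $f_{\wt T}(y)\ge1$ for every $y\in V_l$.
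\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{trim} gives $D\in T$ and $x\in D$ such that $(\{x,y\},T\setminus\{D\})$ is a seed. We have $h(x,V_J)\le h(D,V_J)+O(\mu)$ by the choice of clusters. So~\eqref{seed} shows that $y$ $\eta$-blocks $J$, contrary to Lemma~\ref{block}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{book}}]
A \emph{frame} on $P$ is a family $X=M\cup\{u\}$, where $M$ is an IMC on $P$ and $u$ is a cluster outside $V_P$ that conflicts with no member of $M$. We write $p=|P|$, so $|X|=2p-1$. By~\eqref{Rh}, any family $X$ that dominates $V_P$ satisfies
\begin{equation}\label{dom}
0\le h(X,V\setminus V_P)\le k|X|-p(2k-1)+O(\mu).
\end{equation}

\begin{claim}\label{nodom}
Neither an IMC on $P$ with $p\le2k$ nor a frame on $P$ with $p\le k$ dominates $V_P$.
\end{claim}

\begin{proofclaim}
Suppose that such a family $X$ does. Then~\eqref{dom} forces $p=2k$ or $p=k$, respectively. Hence $k|X|=\|V_P\|$ and $h(X,V\setminus V_P)=O(\mu)$. Trim each member of $X$ against the members in other parts with which it does not conflict. For each $l\in P$, apply Lemma~\ref{exact} to $X^l$ in the first case, where $|J|=1$, and to $M^l\cup\{u\}$ in the second, where $|J|=k$. We get $f_{\wt X}\ge1$ throughout $V_P$. Therefore $k|X|\le h(\wt X,V_P)\le\Delta|X|$, a contradiction.
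\end{proofclaim}

\emph{The first frame.} The clusters contain no IT of $[r]$, so Lemma~\ref{hax} gives a family $M$ that dominates some $V_P$. If $|M|\le2p-3$, then~\eqref{dom} gives $p\ge3k>r$. So $M$ is an IMC, and $P=[r]$ by Claim~\ref{nodom}.

Let $l$ be a leaf of its tree, and let $u$ be the partner of the member of $M$ in $V_l$. For $i\ne l$, the family $M^i$ dominates $V_i$ and does not contain $u$. So every cluster lies in $R(M\setminus\{u\})$ or in $R(u)\cap V_l$, whence
\[
4k^2-1\le(4k-1)k+h(u,V_l)+O(\mu).
\]
Thus $\{u\}$ is a frame on $\{l\}$ with $h(u,V\setminus V_l)\le1+O(\mu)$.

\medskip
\emph{The steps.} Given a frame $X=M\cup\{u\}$ on $P$ with $p\le2k-1$, we choose a cluster $v$ in some $V_l$ with $l\in P$, and a family $T\subseteq X$, as follows.
\begin{enumerate}[label={\rm(\Alph*)}]
\item If $X$ does not dominate $V_P$, take $v$ outside $R(X)$ and let $T=M^l\cup\{u\}$.
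\item If $X$ dominates $V_P$, then $p>k$ by Claim~\ref{nodom}. By the same claim we can take $v$ outside $R(M)$. Let $T=M^l$.
\end{enumerate}
Let $J$ index the parts missed by $T\cup\{v\}$. Then $|J|=2k-p$ in (A) and $|J|=2k+1-p$ in (B).

The clusters in $V_J\setminus R(T\cup\{v\})$ contain no IT of $J$. Take a minimal $J_0\subseteq J$ of which they contain no IT, and choose $l_0\in J_0$ maximizing $\|R(v)\cap V_{l_0}\|$. Apply Lemma~\ref{hax} to these clusters, with $J_0$ and $l_0$, to obtain $P'$ and $M'$. Put
\[
X'=M'\cup\{v\},\qquad p'=|P'|\le2k-1,\qquad J'=J\setminus P',\qquad g=|J'| .
\]
Then $T\cup X'$ dominates $V_{P'}$. If $M'$ is an IMC, then $X'$ is a frame on $P'$ and we continue from it. Otherwise we stop.

This produces a finite or infinite sequence of frames. Now trim every cluster of every frame against all clusters of that frame and of the adjacent frames that lie in other parts and do not conflict with it. Different occurrences of a cluster are trimmed separately. This is possible because each occurrence is trimmed against at most $6r$ clusters. For a frame $X$ on $P$, define
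\[
w=h(\wt X,V\setminus V_P),\qquad E=w-(p-k)_+,\qquad \Psi=w+(k-p)_+ .
\]
Primes denote the same quantities for $X'$, which is left untrimmed if we stop. Since $T\cup X'$ dominates $V_{P'}$ and $T\subseteq X$, it follows from~\eqref{Rh} that
\begin{equation}\label{approx}
w'+h(T,V_{J'})\le
\begin{cases}
w+p'-k+O(\mu)&\text{if $M'$ is an IMC,}\\
w+p'-2k+O(\mu)&\text{otherwise.}
\end{cases}
\end{equation}
In a step of type (B), \eqref{dom} gives $w\le p-k+O(\mu)$, and so
\begin{equation}\label{reset}
w+p'-k\le1-g+O(\mu).
\end{equation}

\begin{claim}\label{step}
If $E\le1+\sqrt\mu$, then the sequence does not stop at $X$, and one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Psi'\le\Psi-(k-\Delta)$, and $E'\le\max\{E,1+O(\mu)\}$.
\item $\Psi'\le\Psi-1/2$, and $E'\le E+O(\mu)$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
If $p\ge k$, then $p'\le k$ and
\begin{equation}\label{high}
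w+p'-k\le1-g+O(\sqrt\mu).
\end{equation}
For (B) this follows from~\eqref{reset}. For (A) it holds because $w+p'-k=E-g$.

Suppose that $M'$ is not an IMC. By \eqref{approx} and \eqref{high}, we must have $p<k$. Then $w=E$ and $p'=2k-p-g$, so~\eqref{approx} forces $p=1$, $g=0$ and $w'=O(\sqrt\mu)$. Now $V_{P'}$ has measure $(2k-1)^2=1+(4k-4)k$. Its clusters are covered by $R(T)\cap V_{P'}$, which has measure at most $1+O(\sqrt\mu)$, and by the at most $4k-4$ sets $R(D)$ with $D\in X'$. Hence
\[
\|R(v)\cap V_{P'}\|\ge k-O(\sqrt\mu)\qquad\text{and}\qquad\|R(v)\cap R(M')\cap V_{P'}\|=O(\sqrt\mu).
\]
By the choice of $l_0$, some cluster $D\subseteq V_{l_0}$ lies outside $R(M')$. Let $T'\subseteq M'$ be an IT of $P'\setminus\{l_0\}$. For most $y\in D$, the pair $(\{y\},T')$ is a seed, and it misses just two parts. By~\eqref{seed}, $y$ $\eta$-blocks these two parts, contrary to Lemma~\ref{block}. So $M'$ is an IMC.

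Suppose next that $p<k$ and $g\ge1$. By~\eqref{approx},
\[
\Psi'\le w+(p'-k)_++O(\mu)\le\Psi-1+O(\mu)\qquad\text{and}\qquad E'\le w+O(\mu).
\]
As $w=E$, this gives (ii).

In the remaining cases, $g=0$ or $p\ge k$. If $p\geq k$ and $g\ge1$, then \eqref{approx} and \eqref{high} give $g=1$ and $h(T\cup X',V_{J'})=O(\sqrt\mu)$. So in all remaining cases Lemma~\ref{exact} applies, with $J'$ in place of $J$, to $T\cup\{v\}\cup(M')^l$ for every $l\in P'$. Thus $f_{\wt T}+f_{\wt X'}\ge1$ throughout $V_{P'}$. Summing over $V_{P'}$ yields $p'(2k-1)\le w+(2p'-1)\Delta-w'$, and therefore
\[
w'\le w+p'-k-(k-\Delta).
\]
In both types of step we have $(p'-k)_+\le(k-p)_+$, so
\[
\Psi'\le w+(p'-k)_+-(k-\Delta)\le\Psi-(k-\Delta).
\]
In (A) we have $(k-p')_+\ge(p-k)_+$, so $E'\le w-(k-p')_+\le E$. In (B), $E'=w'\le1+O(\mu)$ by~\eqref{reset}. Hence (i) holds.
\end{proofclaim}

The first frame has $E\le1+O(\mu)$ and $\Psi\le k+O(\mu)$, and $\Psi$ is never negative. So alternative (ii) occurs at most $2k+1$ times, and by induction $E\le1+O(\mu)\le1+\sqrt\mu$ for every frame. The sequence is therefore infinite. But $\Psi$ decreases by at least $\min\{k-\Delta,1/2\}>0$ at each step, a contradiction.
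\end{proof}

\subsection{Proof of Lemma~\ref{block}}\label{subblock}

We show that a blocked set of parts consists of nearly isolated complete bipartite graphs in $H$, together with the neighborhood of the blocking vertex. Structures of this kind appear in~\cite{HS,ST,TZ}. The exact degree condition then produces two such sets that overlap, which turns out to be impossible.

\begin{proof}[\textbf{Proof of Lemma~\ref{block}}]
Suppose that $y\in V_j$ $O(\eta)$-blocks $P$, where $|P|\le k$. Let $Z$ be as in the definition, so $\|Z\|\le k+O(\eta)$. Lemma~\ref{hax}, applied to the clusters in $V_P\setminus Z$, gives $P_0\subseteq P$ and $M$ with
\[
|P_0|(2k-1)\le\|Z\|+k|M|+O(\eta)\qquad\text{and}\qquad|M|\le2|P_0|-2 .
\]
Hence $P_0=P$, $|P|=k$, and $M$ is an IMC. Moreover, up to errors of measure $O(\eta)$, the set $Z$ and the sets $R(a)$ with $a\in M$ partition $V_P$ and each have measure $k$. In particular $\|N_H(y)\setminus Z\|=O(\eta)$.

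Let $a\in M$ have partner $b$. The \emph{cell} $A_a$ is the union of the clusters in $V_P\setminus Z$ whose only conflict in $M$ is $b$, and we call $A_a$ and $A_b$ \emph{opposite}. The $2k-2$ cells are disjoint and have measure $k\pm O(\eta)$. They cover $V_P\setminus Z$ up to measure $O(\eta)$.

A cluster $a'\subseteq A_a$, lying in $V_l$ say, is on the same side of the tree edge $ab$ as $a$, since otherwise $M^l\cup\{a'\}$ would be an IT of $P$. So replacing $a$ by $a'$ gives another IMC. Every cluster in $V_P\setminus Z$ has a conflict in this new IMC, as otherwise we would again get an IT of $P$. Hence every cluster in $A_b$ conflicts with $a'$. By~\eqref{Rh},
\begin{equation}\label{isol}
h(a',V\setminus A_b)=O(\eta)\quad\text{and}\quad\|R(a')\setminus A_b\|=O(\eta)\qquad\text{for every cluster }a'\subseteq A_a .
\end{equation}
Repeating the replacement, we see that any choice of one cluster from each cell, with conflicts only between opposite cells, is an IMC on $P$. By~\eqref{isol}, such a choice can be made greedily from any lists of allowed clusters that have measure at least $\lambda/2$ in each cell. We may also prescribe the first cluster.

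Using~\eqref{isol}, fix for each $a\in M$ a vertex $x_a\in a$ with $\|N_H(x_a)\setminus A_b\|=O(\eta)$.

\begin{claim}\label{bound}
If $y'\in V_P$ and $\|N_H(y')\cap A_a\|>k-\lambda$, then $y'\in N_H(x_a)$.
\end{claim}

\begin{proofclaim}
Suppose not, and let $y'\in V_l$. We have $\|N_H(y')\setminus A_a\|<\lambda$. So we can choose an IMC $M_*$ containing $a$ whose other members $D$ satisfy $f_D(y')\le1/4$ and, unless $D\subseteq A_b$, also $f_D(x_a)\le1/4$. If $a\notin M_*^l$, then $(\{y'\},M_*^l)$ is a seed. If $a\in M_*^l$, then $x_a\notin V_l$, so $x_ay'\in E(G)$ and $(\{x_a,y'\},M_*^l\setminus\{a\})$ is a seed.

In either case the seed misses exactly the parts in $J=[r]\setminus P$. By \eqref{seed} and \eqref{isol}, deleting clusters of total measure at most $2\lambda$ leaves no IT of $J$. Lemma~\ref{hax} now gives $p\le|J|=k+1$ with
\[
p(2k-1)\le2\lambda+(2p-2)k+O(\eta).
\]
This is impossible, because $2k-p\ge k-1\ge1$.
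\end{proofclaim}

Since $\|V_P\|=(2k-1)k>(2k-1)\Delta$, some $y'\in V_P$ lies neither in $N_H(y)$ nor in any $N_H(x_a)$. Say $y'\in V_i$. Then $yy'\in E(G)$, and by Claim~\ref{bound} every cell $A$ satisfies $\|A\setminus N_H(y')\|\ge\lambda-O(\eta)$. So in each cell, the clusters $D$ with
\[
f_D(y')\le1-\frac{\lambda}{4k}\qquad\text{and}\qquad f_D(y)\le\frac{\lambda}{8k}
\]
have total measure at least $\lambda/2$. Choose an IMC $M_*$ from these clusters. Then $(\{y,y'\},M_*^i)$ is a seed. By \eqref{seed} and \eqref{isol}, $y'$ $O(\eta)$-blocks the $k$-set $P'=[r]\setminus(P\cup\{j\})$.

Apply the same argument to $y'$ and $P'$. We obtain a vertex that $O(\eta)$-blocks
\[
P''=[r]\setminus(P'\cup\{i\})=(P\cup\{j\})\setminus\{i\}.
\]
So $P''$ has its own cells and its own set $Z''$, with the properties established above.

Suppose that a cell $A$ of $P$ satisfies $\|A\cap V_i\|\ge1/(4k)$, and let $B$ be the opposite cell. Every cluster in $B$ conflicts with all clusters in $A\cap V_i$. Thus $B\subseteq V_P\setminus V_i\subseteq V_{P''}$, and by~\eqref{isol} $B$ meets no cell of $P''$. Hence $\|B\setminus Z''\|=O(\eta)$. Symmetrically, if a cell of $P''$ meets $V_j$ in measure at least $1/(4k)$, then its opposite cell lies in $Z$ up to measure $O(\eta)$.

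As $\|V_i\setminus Z\|\ge k-1-O(\eta)$, such a cell $A$ exists. Then $Z''$ agrees with $B$ up to measure $O(\eta)$, so $\|Z''\cap V_j\|=O(\eta)$. Therefore the cells of $P''$ almost cover $V_j$. Since $2k-1\ge k+1$, at least two of them meet $V_j$ in measure at least $1/(4k)$. Their opposite cells are disjoint, so $\|Z\|\ge2k-O(\eta)$, a contradiction.
\end{proof}

\section{Constructions with few cliques or no $K_r(s;m)$}\label{seccon}

The examples in this section are variants of constructions in \cite{BES,ST,TZ}; see also the remarks on odd $r$ in~\cite{HS,TZ}. We include them for completeness. We describe the complement $H$, in which copies of $K_r$ in $G$ become independent transversals.

\begin{construction}\label{con}
Let $k=\lfloor r/2\rfloor$, $D=\lfloor\frac{k}{2k-1}n-t\rfloor\ge0$ and $t'=kn-(2k-1)D\le(2k-1)(t+1)$. Put $F_1=V_1$. For $j=1,\dots,k-1$, choose $D$-sets $A_j\subseteq F_j$ and $B_j\subseteq V_{j+1}$, join them completely in $H$, and let
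\[
F_{j+1}=(F_j\setminus A_j)\cup(V_{j+1}\setminus B_j).
\]
Write $F=F_k$, so that $|F|=D+t'$. Do the same on $V_{k+1},\dots,V_{2k}$ to obtain a set $F'$.
\end{construction}

The choices are possible because $|F_j|=jn-2(j-1)D\ge D$ for $j\le k$. By induction on $j$, every independent transversal of $V_1,\dots,V_j$ meets $F_j$. So every independent transversal of $H$ meets both $F$ and $F'$. We now add edges at $F\cup F'$ in two ways. Both keep $\Delta(H)\le D$, and hence $\delta(G)\ge c_rn+t$.

\medskip
\emph{Sharpness of Theorem~\ref{main}.} For $s=1$ there is nothing to prove, so let $s\ge2$. Suppose that there are $K_{s,m}$-free graphs with $N$ vertices and $\Omega(N^{2-1/s})$ edges for all large $N$. This holds when $m>(s-1)!$, by a theorem of Alon, R\'onyai and Szab\'o~\cite{ARS}. Pass to a bipartite subgraph of minimum degree $\Omega(N^{1-1/s})$, whose sides have size $\Omega(N)$ by Lemma~\ref{kst}, and then to random subsets of its sides. For $t=cn^{1-1/s}$ with $c$ small, this gives a $K_{s,m}$-free graph between $F$ and $F'$ of minimum degree at least $t'$. Add its bipartite complement to $H$.

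A copy of $K_r(s;m)$ in $G$ would have one class inside $F$, since otherwise it would contain a transversal avoiding $F$. Likewise it would have one class inside $F'$. These two classes would contain $K_{s,m}$, so $G$ is $K_r(s;m)$-free.

\medskip
\emph{The upper bound in Corollary~\ref{count}.} Let $r$ be odd. If $t=\Omega(n)$, the trivial bound $n^r$ suffices, so we may assume that $\lceil n/2\rceil+t'\le D$. Partition $F=A\cup A'$ and $F'=B\cup B'$ with $|A|=|B|=D$, and split $V_r$ as evenly as possible into $Q$ and $Q'$. Add to $H$ all edges in the four pairs
\[
(A,Q),\qquad(B,Q'),\qquad(A',B),\qquad(B',A).
\]
Every independent transversal now meets both $A'$ and $B'$. So there are at most $t'^2n^{r-2}=O(t^2n^{r-2})$ of them.

\medskip
Two points remain open. First, our constants come from the regularity lemma, and we do not know the best value of $C$ in Theorem~\ref{main}, even for $K_3(2)$. Second, when $K_{s,m}$-free graphs with $\Omega(N^{2-1/s})$ edges are not known to exist, the optimality of the exponent in Theorem~\ref{main} is conditional on their existence.

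\end{document}
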